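\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restateA}{Theorem \ref{thm:cover}}
\newtheorem*{restateB}{Theorem \ref{thm:open}}
\newtheorem*{restateC}{Theorem \ref{thm:bound}}
\newtheorem*{restateD}{Theorem \ref{thm:closed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}^2}}
\newcommand{\del}{\partial}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
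\newcommand{\gPL}{g_{\mathrm{PL}}}
\newcommand{\Wo}{W^{\circ}}
\newcommand{\tb}{\operatorname{tb}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{One-handles in open four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A manifold is geometrically simply connected if it has a handle decomposition without $1$-handles. We construct a closed four-manifold whose universal cover is exhausted by compact simply connected submanifolds, but is not geometrically simply connected. With a different smooth structure on the same closed manifold, the universal cover needs no $1$-handles. We also show that the interior of every compact, simply connected topological four-manifold with nonempty boundary and $b_2>0$ has infinitely many smooth structures that require $1$-handles. The obstruction is a genus bound for surfaces with boundary that holds for all knots at once.
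\end{abstract}
\maketitle

\section{Introduction}

A basic question about a smooth manifold is how closely its handle decompositions can be made to follow its algebraic topology. The first case concerns $1$-handles. A manifold is called \emph{geometrically simply connected} if it has a handle decomposition without them. Closed simply connected manifolds of dimension at least five have this property by the work of Smale. Whether the same is true in dimension four is Problem 4.18 on Kirby's list \cite{Kirby}.

This paper is about the corresponding question for open manifolds, and especially for universal covers of closed manifolds. An open manifold is geometrically simply connected if it carries a proper Morse function, bounded below, with no critical points of index one. The sublevel sets then form an exhaustion by compact simply connected submanifolds, and a manifold that has such an exhaustion is called \emph{weakly geometrically simply connected}. The two notions coincide in dimensions five and higher \cite{FG}. For universal covers they have been studied by Po\'enaru and others as tameness conditions on finitely presented groups; see \cite{FO}.

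Dimension four has to be left out of this theory, because the handle trading behind it is not available there. Casson observed that some compact contractible four-manifolds need $1$-handles \cite[Problem 4.18]{Kirby}, but his argument does not pass to their interiors; see \cite{FG}. To our knowledge, it has remained open whether the two notions agree for universal covers of closed four-manifolds. Our main result shows that they do not, and that the difference is a matter of smooth structure.

\begin{theorem}
\label{thm:cover}
There exist closed, oriented, smooth four-manifolds $M$ and $M'$ that are homeomorphic, and such that:
\begin{enumerate}[(a)]
\item the universal cover of $M$ is weakly geometrically simply connected, but is not geometrically simply connected;
\item the universal cover of $M'$ is geometrically simply connected.
\end{enumerate}
One can take $M' = N \,\#\, r(S^2\times S^2)$, where $N$ is aspherical and $r>0$.
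\end{theorem}

If we do not ask for a cocompact group action, then we can prescribe the homeomorphism type.

\begin{theorem}
\label{thm:open}
Let $V$ be a compact, simply connected, topological four-manifold with nonempty boundary and $b_2(V)>0$. Then $\Int V$ has infinitely many pairwise non-diffeomorphic smooth structures, none of which is geometrically simply connected.
\end{theorem}

In particular, the question in Kirby's list has a negative answer once a point is deleted.

\begin{corollary}
\label{cor:punctured}
Let $X$ be a closed, simply connected, topological four-manifold with $b_2(X)>0$. Then $X\setminus\{pt\}$ has a smooth structure for which every handle decomposition contains a $1$-handle.
\end{corollary}

These open manifolds are simply connected at infinity, so no obstruction can come from the fundamental group of the end. Corollary~\ref{cor:punctured} may be compared with Taylor's theorem that some smoothings of $\R^4$ require $3$-handles \cite{Taylor}.

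Our obstruction comes from slice knots. For a four-manifold $W$, let $\Wo$ be the complement of an open ball. Manolescu, Marengon and Piccirillo \cite{MMP} bound the genus of a surface in $\Wo$ with boundary a given knot $K$ by capping it off, in a second manifold, with a surface bounded by the mirror of $K$, and then applying an adjunction inequality to the union. If $W$ is geometrically simply connected, then every class in $H_2(W)$ is the class of a slice disk for \emph{some} knot. We have no control over that knot, so the only cap at our disposal is the mirror image of the disk itself. This cap is useful when adjunction inequalities hold for both orientations of $W$. The knot and the self-intersection number then drop out of the bound.

\begin{theorem}
\label{thm:bound}
Let $W$ be a compact, connected, oriented four-manifold. Suppose that $W$ embeds in a Stein domain $S_+$, and that $\overline{W}$ embeds in a Stein domain $S_-$. Let $\Sigma\subset \Wo$ be a properly embedded surface whose boundary is a knot in $S^3$, and suppose that $[\Sigma]$ is non-torsion in at least one of $H_2(S_+)$ and $H_2(S_-)$. Then
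\[
|\scal{c_1(S_+)}{[\Sigma]}| + |\scal{c_1(S_-)}{[\Sigma]}| \leq 4g(\Sigma)-2.
\]
\end{theorem}

Coning off the knot turns $\Sigma$ into a piecewise linear (PL) surface, so Theorem~\ref{thm:bound} is an adjunction inequality for PL surfaces with arbitrary singularities. It gives two further properties of the closed manifolds above.

\begin{theorem}
\label{thm:closed}
For every $g\geq 0$, the manifolds in Theorem~\ref{thm:cover} can be chosen so that:
\begin{enumerate}[(a)]
\item every nonzero class in $H_2(\widetilde M)$ has PL genus greater than $g$, and no nonzero class in $H_2(M)$ is represented by a PL sphere;
\item for every $k\geq 0$, the manifold $M\# k\CP$ is not diffeomorphic to $M'\# k\CP$, and $M\# k\bCP$ is not diffeomorphic to $M'\# k\bCP$.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea of obstructing geometric simple connectivity by gluing a $2$-handle to its mirror is due to Yasui \cite{Yasui}, who used it to constrain the Bauer-Furuta invariants of closed manifolds without $1$-handles. The closest examples are those of Hayden and Piccirillo \cite{HP}. They found compact manifolds homotopy equivalent to $S^2$ that have no PL spine, and hence need $1$-handles. Their argument also applies to the interiors, so it already separates the two notions for those particular open manifolds. It relies on an embedding in $S^4$, which forces the intersection form to vanish. Theorem~\ref{thm:bound} removes this restriction, and that is what makes Theorem~\ref{thm:open} and Corollary~\ref{cor:punctured} possible.

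To pass to closed manifolds we use the reflection group trick \cite{Davis}, in the way that Davis, Hayden, Huang, Ruberman and Sunukjian used it to detect exotic smooth structures in a covering space \cite{DHHRS}. The examples of \cite{HP} could also serve as the input for part (a) of Theorem~\ref{thm:cover}. Our input manifolds are built with a move of Akbulut and Yasui \cite{AY}. The use of Stein structures to raise the \emph{smooth} genus in open manifolds goes back to Gompf \cite{GompfGenera}.
\end{remark}

We do not settle the problem for closed simply connected manifolds. Since the obstruction lives in $H_2$, it also says nothing about contractible ones.

\subsection{Conventions}
Manifolds are oriented, and they are smooth unless we say otherwise. Embeddings of four-manifolds preserve orientation and have image in the interior. Surfaces are compact and connected, Stein domains are compact and connected, and homology has integer coefficients. We write $\overline{W}$ for $W$ with the opposite orientation, and $\natural$ for boundary connected sum. We use freely that the PL and smooth categories agree in dimension four.

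\subsection{Organization of the paper}
In Section~\ref{sec:slice} we relate handle decompositions to slice disks. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:adj}, and in Section~\ref{sec:stein} we build compact manifolds to which it applies. Section~\ref{sec:smoothings} contains the proof of Theorem~\ref{thm:open}, and Section~\ref{sec:covers} the proofs of Theorems~\ref{thm:cover} and \ref{thm:closed}. We end with some questions in Section~\ref{sec:problems}.

\section{Slice disks and one-handles}
\label{sec:slice}

Let $W$ be a connected four-manifold, possibly noncompact or with boundary. Choose a ball $B\subset \Int W$ and set $\Wo = W\setminus \Int B$. A properly embedded surface $\Sigma\subset\Wo$ whose boundary is a knot in $\del B$ has a class
\[
[\Sigma]\in H_2(\Wo,\del B)\cong H_2(W).
\]

\begin{definition}
The \emph{PL genus} $\gPL(\alpha)$ of a class $\alpha\in H_2(W)$ is the minimal genus of such a surface with $[\Sigma]=\alpha$, where the boundary knot is allowed to vary.
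\end{definition}

This number is finite, because $\alpha$ is represented by a closed surface, which we can puncture. It is independent of $B$, it is preserved by diffeomorphisms, and it cannot increase under an embedding of $W$ in a larger manifold.

\begin{remark}
Adding the cone on $\del\Sigma$ gives a closed PL surface. Conversely, a PL surface is locally flat away from finitely many points. We can take $B$ to be a regular neighborhood of a tree in the surface that contains these points, and smooth the rest. Thus $\gPL(\alpha)$ is also the minimal genus of a PL embedded surface in the class $\alpha$.
\end{remark}

\begin{example}
If $W$ is obtained from $B^4$ by attaching a $2$-handle along a knot, then the core of the handle shows that the generator of $H_2(W)$ has PL genus zero. Its smooth genus can be arbitrarily large.
\end{example}

The same happens whenever there are no $1$-handles; compare \cite{Yasui}, \cite{HP}.

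\begin{lemma}
\label{lem:gsc}
If a connected open four-manifold $W$ is geometrically simply connected, then $\gPL(\alpha)=0$ for all $\alpha\in H_2(W)$.
\end{lemma}

\begin{proof}
Take a proper Morse function, bounded below, without critical points of index one. Components of sublevel sets can merge only at such points, so there is a single minimum. The class $\alpha$ is supported in a regular sublevel set $Q$, which is a finite handlebody with one $0$-handle and no $1$-handles. Reorder its handles by index. The union of the $0$-handle and the $2$-handles then carries all of $H_2(Q)$.

It follows that $\alpha$ is represented by finitely many parallel copies of cores of $2$-handles, suitably oriented. (If $\alpha=0$ there is nothing to prove.) These are disjoint disks, and their boundary is a link in the boundary of the $0$-handle. Join the components of the link by coherently oriented bands, using one band fewer than the number of components. The disks and bands together form a single disk. After shrinking the $0$-handle slightly and adding a collar to this disk, we obtain a properly embedded disk in $\Wo$ in the class $\alpha$.
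\end{proof}

\section{A two-sided adjunction inequality}
\label{sec:adj}

\subsection{Surfaces in Stein domains}
We recall the adjunction inequality in the form that we need.

\begin{theorem}[\cite{LM}, \cite{AM}; see {\cite[Theorem 11.4.7]{GS}}]
\label{thm:LM}
Let $S$ be a Stein domain, and let $F\subset S$ be a closed embedded surface such that $[F]$ is non-torsion and $[F]^2\geq 0$. Then
\[
[F]^2 + |\scal{c_1(S)}{[F]}|\leq 2g(F)-2.
\]
In particular, $F$ is not a sphere.
\end{theorem}

We will also use three standard facts. The boundary of a Stein domain is connected. The conjugate of a Stein structure is a Stein structure with the same orientation and the opposite first Chern class. Finally, a boundary sum of Stein domains is a Stein domain, whose first Chern class restricts to the given ones on the summands \cite{Eliashberg}, \cite{GompfStein}.

\begin{restateC}
Suppose that $W$ and $\overline{W}$ embed in Stein domains $S_+$ and $S_-$, respectively. Let $\Sigma\subset \Wo$ be a properly embedded surface whose boundary is a knot in $S^3$, and suppose that $[\Sigma]$ is non-torsion in at least one of $H_2(S_+)$ and $H_2(S_-)$. Then
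\begin{equation}
\label{eq:bound}
|\scal{c_1(S_+)}{[\Sigma]}| + |\scal{c_1(S_-)}{[\Sigma]}| \leq 4g(\Sigma)-2.
\end{equation}
\end{restateC}

\begin{proof}
The ball $B\subset W$ gives a ball in each of $S_+$ and $S_-$. Remove their interiors and glue by the identity of $\del B$. The result is the oriented connected sum $S_+\# S_-$, and it contains the double of the pair $(\Wo,\Sigma)$ along $\del B$. Let $F$ be the double of $\Sigma$. It is a closed surface of genus $2g(\Sigma)$, with class
\[
[F]=([\Sigma],-[\Sigma])\in H_2(S_+)\oplus H_2(S_-).
\]
This class is non-torsion by hypothesis. The intersection forms of $W$ and $\overline W$ differ by a sign, so $[F]^2=0$.

Choose a properly embedded arc in $S_+\# S_-$ that runs from $\del S_+$ to $\del S_-$ and crosses $\del B$ once. By general position we may assume that it misses $F$. The complement of a thin neighborhood of the arc is $S_+\natural S_-$, and its inclusion in $S_+\#S_-$ is an isomorphism on $H_2$. Thus $F$ lies in a Stein domain. By conjugating the structure on $S_-$ if necessary, we can arrange that $|\scal{c_1}{[F]}|$ is the left hand side of \eqref{eq:bound}. The inequality now follows from Theorem~\ref{thm:LM}.
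\end{proof}

\subsection{Two-sided manifolds}

\begin{definition}
Let $P$ be a compact, connected four-manifold with nonempty connected boundary, and let $m\geq 1$. We say that $P$ is \emph{two-sided of weight $m$} if there are embeddings $P\subset S_+$ and $\overline P\subset S_-$ into manifolds that admit the structure of a Stein domain, with the following property. For every nonzero $\alpha\in H_2(P)$, there are Stein structures $J_\pm$ on $S_\pm$ such that
\[
|\scal{c_1(J_+)}{\alpha}| + |\scal{c_1(J_-)}{\alpha}| \geq m.
\]
\end{definition}

Since $m\geq 1$, such a class $\alpha$ is non-torsion in at least one of $S_+$ and $S_-$. Hence Theorem~\ref{thm:bound} has the following consequence.

\begin{corollary}
\label{cor:weight}
If $P$ is two-sided of weight $m$, then every nonzero $\alpha\in H_2(P)$ satisfies
\[
\gPL(\alpha)\geq (m+2)/4.
\]
\end{corollary}

\begin{lemma}
\label{lem:sums}
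The class of two-sided manifolds of weight $m$ is closed under orientation reversal and under boundary sums.
\end{lemma}

\begin{proof}
Reversing the orientation exchanges the roles of $S_+$ and $S_-$. For boundary sums, suppose that $P^i\subset S^i_+$ and $\overline{P^i}\subset S^i_-$, for $i=1,2$. Since $\del P^i$ is connected, so is the complement of $P^i$ in $S^i_+$. We can therefore join $P^1$ to $P^2$ by an arc in $S^1_+\natural S^2_+$ whose interior misses both. Thickening the arc embeds $P^1\natural P^2$ in $S^1_+\natural S^2_+$. The same works for the opposite orientation.

Let $(\alpha_1,\alpha_2)\in H_2(P^1)\oplus H_2(P^2)$ be nonzero, say with $\alpha_1\neq 0$. Choose structures $J^1_\pm$ as in the definition for $\alpha_1$, and choose any Stein structures $J^2_\pm$. After conjugating the latter if necessary, the numbers $\scal{c_1(J^1_\pm)}{\alpha_1}$ and $\scal{c_1(J^2_\pm)}{\alpha_2}$ do not have opposite signs. The boundary sums of these structures give the required inequality.
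\end{proof}

\section{Constructing two-sided manifolds}
\label{sec:stein}

A \emph{$2$-handlebody} is a compact four-manifold built from one $0$-handle and some $1$-handles and $2$-handles. We will shrink a given $2$-handlebody until it is Stein, reverse its orientation, and shrink it again. The following relation records what is preserved along the way.

\begin{definition}
\label{def:prec}
Let $H$ and $H'$ be compact, simply connected four-manifolds with nonempty connected boundary. We write $H'\prec H$ if both of the following hold:
\begin{enumerate}[(a)]
\item there is an embedding $H'\subset H$ that induces an isomorphism on $H_2$;
\item there is a smooth manifold $H''$, an embedding $H\subset H''$ that induces an isomorphism on $H_2$, and an orientation-preserving homeomorphism $H'\to H''$ that restricts to a diffeomorphism of the boundaries.
\end{enumerate}
\end{definition}

This relation is reflexive, and it is preserved when both orientations are reversed. It is also transitive. For (a) this is clear. For (b), suppose that $H_2\prec H_1\prec H_0$, with $H_1\subset H_2''$ and $H_0\subset H_1''$. Cut $H_1$ out of $H_2''$ and glue in $H_1''$ by the given diffeomorphism of boundaries. The resulting smooth manifold contains $H_0$, and it is homeomorphic to $H_2''$ by a map that is the identity outside $H_1''$.

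\subsection{Raising the Thurston-Bennequin number}
The attaching link of a $2$-handlebody can be made Legendrian for the standard contact structure on the boundary of the $1$-handlebody. We call this a \emph{Legendrian presentation}. The \emph{surplus} of an attaching circle $K$ with framing $f$ is
\[
s(K)=\tb(K)-1-f.
\]
A stabilization lowers the surplus by one, and changes the rotation number by $+1$ or $-1$, as we wish.

\begin{theorem}[Eliashberg \cite{Eliashberg}, Gompf {\cite[Proposition 2.3]{GompfStein}}]
\label{thm:EG}
A $2$-handlebody with a Legendrian presentation in which every surplus is zero admits a Stein structure. Its first Chern class is represented by the cocycle whose value on each $2$-handle is the rotation number of the attaching circle.
\end{theorem}

The next lemma is a version of the $W$-move of Akbulut and Yasui \cite{AY}. We include a proof, since we need both parts of Definition~\ref{def:prec}.

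\begin{lemma}
\label{lem:move}
Let $H$ be a simply connected $2$-handlebody with a Legendrian presentation, and let $K$ be one of the attaching circles. Then there is a $2$-handlebody $H'\prec H$ with a Legendrian presentation that has one more $1$-handle and one more $2$-handle. The new attaching circle has surplus $1$, the surplus of $K$ increases by $2$, and the other surpluses are unchanged. The old $2$-handles run algebraically zero times over the new $1$-handle.
\end{lemma}

\begin{proof}
Draw $S^1\times D^3$ in the standard form of \cite{GompfStein}, and let $x$ be the corresponding dotted circle. Take two parallel horizontal Legendrian strands running over the $1$-handle. Each has $\tb=0$, and they form an unlink when $x$ is erased. Replace the first strand by the Legendrian Whitehead pattern $c$, which has winding number $0$ and $\tb=1$. Replace the second by the Legendrian Mazur pattern $y$, which has winding number $1$ and $\tb=2$; this is the attaching circle in the usual Stein diagram of the Akbulut cork. Both patterns are unknotted when their solid torus is embedded in $S^3$ in the standard way. Therefore:
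\begin{equation}
\label{eq:unlink}
\text{after erasing $x$, the link $c\cup y$ is an unlink in $S^3$.}
\end{equation}

Form the boundary sum of the $1$-handlebody of $H$ with $S^1\times D^3$, at a point of $K$ and a point of $c$, so that $K$ is replaced by the Legendrian connected sum $K\# c$. Attach the old $2$-handles with their old framing coefficients, and attach a $0$-framed $2$-handle along $y$. Call the result $H'$. We have $s(y)=1$ and
\[
\tb(K\#c)=\tb(K)+\tb(c)+1=\tb(K)+2.
\]
In the $1$-handlebody, $K\# c$ is homotopic to $K$, and $y$ is homotopic to the core of the new $1$-handle. Hence $H'$ is simply connected, and $H_2(H')$ is the group of cycles made of old $2$-handles.

To check (a), attach a $2$-handle to $H'$ that cancels $x$. This erases $x$ from the diagram. By \eqref{eq:unlink}, what remains is the diagram of $H$ together with a split $0$-framed unknot $y$, which we cancel with a $3$-handle. Thus $H'\subset H$. The inclusion takes each old $2$-handle to itself, so it is an isomorphism on $H_2$.

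To check (b), note that $x$ and $y$ are unknots with linking number $\pm1$. Together with the $0$-handle they describe a contractible manifold $C$, and $H'$ is obtained from the boundary sum of $C$ with the old $1$-handlebody by attaching the old $2$-handles. Putting the dot on $y$ and the framing $0$ on $x$ replaces $C$ by another contractible manifold with the same boundary. Let $H''$ be the result of this replacement in $H'$. By Freedman's theorem \cite{Freedman}, \cite{FQ}, the identification of the boundaries of the two contractible manifolds extends to a homeomorphism between them. Hence $H'$ is homeomorphic to $H''$ by a map that is the identity on the boundary.

By \eqref{eq:unlink} again, omitting the $2$-handle $x$ from $H''$ leaves $H\natural (S^1\times D^3)$, where the last summand comes from $y$. So $H\subset H''$. Since $x$ runs algebraically once over $y$, this inclusion is an isomorphism on $H_2$.
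\end{proof}

\subsection{Shrinking in both orientations}

\begin{proposition}
\label{prop:P}
Let $H$ be obtained from $B^4$ by attaching $2$-handles, and let $m\geq 1$. Then there is a manifold $P\prec H$ that is two-sided of weight $m$.
\end{proposition}

\begin{proof}
Choose a Legendrian presentation of $H$, with attaching circles $K_1,\dots,K_n$. Apply Lemma~\ref{lem:move} repeatedly, until each $K_i$ has surplus $m_i\geq m$. This produces a $2$-handlebody $S_+\prec H$. The $2$-handles attached along the $K_i$ are cycles, and their classes $h_1,\dots,h_n$ form a basis of $H_2(S_+)$. Let $r_i$ be the rotation number of $K_i$ at this stage.

Stabilize each of the new attaching circles once. Given signs $\epsilon=(\epsilon_1,\dots,\epsilon_n)$, stabilize $K_i$ exactly $m_i$ times, always with sign $\epsilon_i$. By Theorem~\ref{thm:EG}, we obtain a Stein structure $J_\epsilon$ on $S_+$ with
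\[
\scal{c_1(J_\epsilon)}{h_i}=r_i+\epsilon_i m_i.
\]
If $\alpha=\sum a_ih_i$ is nonzero, choose $\epsilon$ so that $\epsilon_ia_i=|a_i|$ for all $i$. Then
\[
\scal{c_1(J_\epsilon)}{\alpha}-\scal{c_1(J_{-\epsilon})}{\alpha}=2\sum_i m_i|a_i|\geq 2m.
\]
Therefore
\begin{equation}
\label{eq:large}
|\scal{c_1(J)}{\alpha}|\geq m \quad \text{for } J=J_\epsilon \text{ or } J=J_{-\epsilon}.
\end{equation}

Now consider $\overline{S_+}$, which is again a simply connected $2$-handlebody. Choose a Legendrian presentation of it, apply Lemma~\ref{lem:move} until every surplus is nonnegative, and stabilize until every surplus is zero. This gives a Stein domain $S_-\prec\overline{S_+}$. Set $P=\overline{S_-}$. Then $P\prec S_+\prec H$. The manifold $\overline P$ embeds in $S_-$ as the complement of a collar, and $P$ embeds in $S_+$ by a map that is an isomorphism on $H_2$. By \eqref{eq:large}, $P$ is two-sided of weight $m$.
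\end{proof}

\section{Smoothings of open manifolds}
\label{sec:smoothings}

Part (b) of Definition~\ref{def:prec} gives a topological embedding of $H$ in $P$. We use it to pull back the smooth structure of $P$.

\begin{restateB}
Let $V$ be a compact, simply connected, topological four-manifold with nonempty boundary and $b_2(V)>0$. Then $\Int V$ has infinitely many pairwise non-diffeomorphic smooth structures, none of which is geometrically simply connected.
\end{restateB}

\begin{proof}
Each component of $\del V$ is a closed oriented three-manifold, and so it bounds a compact simply connected four-manifold $Q$. Filling in all the components gives a closed, simply connected topological manifold $Z$. Since $H_3(Q,\del Q)\cong H^1(Q)=0$, each map $H_2(\del Q)\to H_2(Q)$ is injective. By the Mayer-Vietoris sequence, $H_2(V)\to H_2(Z)$ is injective as well.

Consider $Z\#\overline Z\#\CP\#\bCP$, where the sums are taken away from $V$. Its intersection form is odd and indefinite of signature zero, and its Kirby-Siebenmann invariant vanishes. By Freedman's classification \cite{Freedman}, \cite{FQ}, it is homeomorphic to $\#^n(\CP\#\bCP)$ for some $n$. Remove from the latter a smooth open ball whose closure misses the image of $V$, and call the result $H$. Then $H$ is obtained from $B^4$ by attaching $2$-handles, and $V$ embeds topologically in $H$, injectively on $H_2$.

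Given $m\geq1$, let $P\prec H$ be as in Proposition~\ref{prop:P}. Composing with the topological embedding of $H$ in $P$, we identify $\Int V$ with an open subset of $P$, again injectively on $H_2$. Let $V_m$ denote $\Int V$ with the induced smooth structure. By Corollary~\ref{cor:weight}, every nonzero $\alpha\in H_2(V_m)$ satisfies
\[
\gPL(\alpha)\geq (m+2)/4>0.
\]
Such classes exist because $b_2(V)>0$. By Lemma~\ref{lem:gsc}, $V_m$ is not geometrically simply connected.

The minimum of $\gPL$ over the nonzero classes of $V_m$ is finite, and it is a diffeomorphism invariant. It tends to infinity with $m$, so the manifolds $V_m$ represent infinitely many diffeomorphism types.
\end{proof}

Corollary~\ref{cor:punctured} follows by taking $V$ to be the complement of a standard open ball in $X$.

\section{Universal covers}
\label{sec:covers}

\subsection{The reflection group trick}
Let $Q$ be a compact, connected four-manifold with nonempty connected boundary, and fix a smooth flag triangulation of $\del Q$. Let $\Gamma$ be the right-angled Coxeter group with one generator for each vertex, where two generators commute if they span an edge. This group is infinite. Reflecting $Q$ in the cells of $\del Q$ dual to the vertices produces a space $D(Q)$. It is a union of copies of $Q$ and $\overline Q$, called \emph{chambers}, which are indexed by $\Gamma$.

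\begin{theorem}[Davis \cite{Davis}; see {\cite[Section 3]{DHHRS}}]
\label{thm:Davis}
The space $D(Q)$ is an oriented, smooth, open four-manifold with the following properties.
\begin{enumerate}[(a)]
\item The commutator subgroup $\Gamma_0\subset\Gamma$ has finite index and acts freely on $D(Q)$, preserving orientation. The quotient $M(Q)=D(Q)/\Gamma_0$ is a closed smooth manifold.
\item The chambers can be ordered as $Q_1,Q_2,\dots$ so that $Q_{n+1}$ meets $D_n=Q_1\cup\dots\cup Q_n$ in a PL three-ball in the boundary of each. Thus $D_n$ is PL homeomorphic to $Q_1\natural\cdots\natural Q_n$. Every compact subset of $D(Q)$ lies in the interior of some $D_n$.
\end{enumerate}
\end{theorem}

If $Q$ is simply connected, then so is each $D_n$. In that case $D(Q)$ is the universal cover of $M(Q)$, and it is weakly geometrically simply connected. If $Q$ is contractible, then $M(Q)$ is aspherical. Since each $\del D_n$ is connected, $D(Q)$ has one end.

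A homeomorphism $Q\to Q'$ that restricts to a diffeomorphism of the boundaries induces a homeomorphism $M(Q)\to M(Q')$, provided that we use corresponding triangulations.

\begin{lemma}
\label{lem:trade}
Let $Q$ be simply connected. Let $D'$ be obtained from $D(Q)$ by taking connected sums with $S^2\times S^2$ at the points of an infinite, closed, discrete set. Then $D'$ is geometrically simply connected.
\end{lemma}

\begin{proof}
Choose a handle decomposition of $Q$ with one $0$-handle and $k\geq 1$ handles of index one. Surgery on the cores of the $1$-handles turns the $1$-handlebody into $\natural^k(S^2\times D^2)$, whatever the framings, and so it yields a manifold without $1$-handles. The cores are null-homotopic in $Q$. Hence, for suitable framings, this manifold is $\widehat Q=Q\# k(S^2\times S^2)$; see \cite[Proposition 5.2.3]{GS}.

We claim that the diffeomorphism type of $D'$ does not depend on the discrete set. Let $\{p_i\}$ and $\{q_i\}$ be two such sets, which we may assume are disjoint. As $D(Q)$ has one end, we can join $p_i$ to $q_i$ by arcs that eventually leave every compact set. By general position, the arcs can be taken to be embedded and disjoint. Pushing along them gives an orientation-preserving diffeomorphism that takes one set to the other, which proves the claim. Choosing $k$ points in each chamber, and using that $S^2\times S^2$ has an orientation-reversing diffeomorphism, we find that $D'\cong D(\widehat Q)$.

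Now let $D_n$ be the sets from Theorem~\ref{thm:Davis} for $D(\widehat Q)$. Remove a thin open collar from each $D_n$ to obtain $E_n\subset \Int D_n$. We can choose the collars so that $E_n\subset\Int E_{n+1}$ and so that the $E_n$ exhaust $D(\widehat Q)$. The region $E_{n+1}\setminus \Int E_n$ is the boundary sum of $\del E_n\times[0,1]$ with a chamber, taken along $\del E_n\times\{1\}$. The $0$-handle of that chamber is absorbed into the collar. So $E_{n+1}$ is obtained from $E_n$ by attaching handles of index at least two, and $E_1\cong \widehat Q$ has no $1$-handles. Together these give a handle decomposition of $D'$ without $1$-handles.
\end{proof}

\subsection{The examples}

\begin{restateA}
There exist closed, oriented, homeomorphic four-manifolds $M$ and $M'$ such that the universal cover of $M$ is weakly geometrically simply connected but not geometrically simply connected, while the universal cover of $M'$ is geometrically simply connected. One can take $M' = N \,\#\, r(S^2\times S^2)$, where $N$ is aspherical and $r>0$.
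\end{restateA}

\begin{proof}
Let $H$ be the complement of an open ball in $S^2\times S^2$. Fix $m\geq 1$, and let $P\prec H$ be two-sided of weight $m$, as in Proposition~\ref{prop:P}. Let $P''$ be the smooth manifold from part (b) of Definition~\ref{def:prec}. Thus $P''$ is homeomorphic to $P$, and it contains $H$.

Since $\del H=S^3$, we can write $P''=\Delta\#(S^2\times S^2)$. The manifold $\Delta$ is simply connected and has connected boundary. Moreover $H_2(\Delta)=0$, because $H$ carries all of $H_2(P'')$. Hence $\Delta$ is contractible. Set
\[
M=M(P),\qquad M'=M(P''),\qquad N=M(\Delta).
\]
Then $M$ and $M'$ are homeomorphic, $N$ is aspherical, and $M'=N\# r(S^2\times S^2)$ with $r=[\Gamma:\Gamma_0]$.

The universal cover of $M'$ is obtained from $D(\Delta)$ by adding one copy of $S^2\times S^2$ in each chamber. By Lemma~\ref{lem:trade}, it is geometrically simply connected.

The universal cover of $M$ is $D(P)$. It is weakly geometrically simply connected, and $H_2(D(P))$ is a direct sum of infinitely many copies of $H_2(P)\cong\Z^2$. Let $\Sigma\subset D(P)\setminus\Int B$ be a properly embedded surface with boundary a knot, and suppose that $[\Sigma]\neq0$. The compact set $B\cup\Sigma$ lies in the interior of some $D_n$, and the class of $\Sigma$ is nonzero in $H_2(D_n)$. The interior of $D_n$ is diffeomorphic to the interior of a boundary sum of copies of $P$ and $\overline P$. By Lemma~\ref{lem:sums}, this boundary sum is two-sided of weight $m$. Corollary~\ref{cor:weight} therefore gives
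\begin{equation}
\label{eq:cover}
\gPL(\alpha)\geq (m+2)/4 \quad\text{for all nonzero } \alpha\in H_2(\widetilde M).
\end{equation}
By Lemma~\ref{lem:gsc}, $\widetilde M$ is not geometrically simply connected.
\end{proof}

\begin{remark}
Lemma~\ref{lem:trade} also shows that the universal cover of $M\#(S^2\times S^2)$ is geometrically simply connected. So the need for $1$-handles disappears after a single stabilization of the closed manifold.
\end{remark}

\begin{restateD}
For every $g\geq 0$, the manifolds in Theorem~\ref{thm:cover} can be chosen so that:
\begin{enumerate}[(a)]
\item every nonzero class in $H_2(\widetilde M)$ has PL genus greater than $g$, and no nonzero class in $H_2(M)$ is represented by a PL sphere;
\item for every $k\geq 0$, the manifold $M\# k\CP$ is not diffeomorphic to $M'\# k\CP$, and $M\# k\bCP$ is not diffeomorphic to $M'\# k\bCP$.
\end{enumerate}
\end{restateD}

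\begin{proof}
Take $m=4g+1$ in the construction above. The first half of (a) is then \eqref{eq:cover}. A PL sphere in $M$ lifts to a PL sphere in $\widetilde M$. The lift is null-homologous by \eqref{eq:cover}, and hence so is the original sphere.

For (b), call a \emph{dual pair} a pair of smoothly embedded spheres that meet transversely in one point, where the first sphere has self-intersection zero. This notion does not depend on the orientation. Both $M'\#k\CP$ and $M'\#k\bCP$ contain dual pairs, since $M'$ has an $S^2\times S^2$ summand.

Suppose that $M\#k\bCP$ contains a dual pair. The union of the two spheres is simply connected, so it lifts to the universal cover, where it lies in $\Int D_n\# j\bCP$ for some $n$ and $j$. By Lemma~\ref{lem:sums}, $\Int D_n$ embeds in a Stein domain. By a theorem of Lisca and Mati\'c \cite{LM}, that Stein domain embeds in a closed K\"ahler surface $Z$ with $b_2^+(Z)>1$. So the K\"ahler surface $Z\# j\bCP$ contains a dual pair, and in particular a sphere of square zero with non-torsion class. Its Seiberg-Witten invariants are nonzero \cite{Witten}. However, Fintushel and Stern \cite{FS} proved that the Seiberg-Witten invariants of a closed manifold with $b_2^+>1$ vanish if it contains such a sphere. This is a contradiction.

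The interior of $\overline{D_n}$ also embeds in a Stein domain. The same argument, with all orientations reversed, shows that $M\#k\CP$ contains no dual pair.
\end{proof}

\section{Open problems}
\label{sec:problems}

Our obstruction needs a nonzero class in $H_2$. Po\'enaru conjectured that a compact contractible four-manifold is geometrically simply connected whenever its interior is; see \cite{FG}. This would imply that the interiors of Casson's examples need $1$-handles. One can also ask whether the hypothesis on $b_2$ in Theorem~\ref{thm:open} can be dropped.

\begin{question}
Is there a smooth structure on $\R^4$ that is not geometrically simply connected?
\end{question}

The results above show that at least one $1$-handle is needed, but they give no better lower bound.

\begin{question}
Is there a smoothing of $\CP\setminus\{pt\}$ for which every handle decomposition has infinitely many $1$-handles?
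\end{question}

Finally, the fundamental groups in Theorem~\ref{thm:cover} are finite index subgroups of large Coxeter groups. An example with trivial fundamental group would solve Problem 4.18 of \cite{Kirby}. An intermediate step is the following.

\begin{question}
Is there a closed four-manifold with free fundamental group whose universal cover is not geometrically simply connected?
\end{question}

\end{document}
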